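# A short proof of the negative answer to Bass' question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas, Haesemeyer, Walker and Weibel answered a question of Bass by determining two cdh cohomology groups of the surface $z^2+y^3+x^{10}+ax^7y=0$. We compute both groups directly from a Čech complex with two charts. The first has a basis consisting of one monomial. The second vanishes because of three identities that can be checked by hand.

## 1. Introduction

Bass [Ba] asked whether $K_n(R)=K_n(R[t])$ implies $K_n(R)=K_n(R[t_1,t_2])$. The answer is no, by the following theorem of Cortiñas, Haesemeyer, Walker and Weibel [CHWW2, Theorem 4.1]. Throughout, $F$ is a field of characteristic zero, and differentials are taken over $F$.

**Theorem.** *Let $0\ne a\in F$ and*
$$R=F[x,y,z]/(f),\qquad f=z^2+y^3+x^{10}+ax^7y .$$

*(a) $H^1_{\rm cdh}(R,\mathcal O)\cong F$.*

*(b) $H^1_{\rm cdh}(R,\Omega^1)=0$.*

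*(c) If $F$ is algebraic over $\mathbb Q$, then $K_0(R[t])=K_0(R)$, but*
$$K_0(R[t_1,t_2])\cong K_0(R)\oplus stF[s,t].$$

The lengths of the modules in (a) and (b) are the Du Bois invariants, so $b^{0,1}=1$ and $b^{1,1}=0$.

**Previous work.** The singularity was studied by Wahl [W, 4.4]. The main difficulty in the theorem is (b), which [CHWW2] proves indirectly:

1. Euler characteristics $\chi^p$ are built from the Du Bois complexes and the higher cotangent complexes, and are shown to be constant in suitable families.
2. Specializing to $a=0$ gives $\chi^1=b^{1,0}-b^{1,1}=16$.
3. Grothendieck duality bounds $b^{1,0}$ by the Tjurina number, which Wahl had computed to be $16$.

That proof also uses Grauert–Riemenschneider vanishing and results on the Hochschild homology of hypersurfaces.

Over $\mathbb C$, one can instead apply Steenbrink's criterion [St, §4] for the vanishing of $b^{1,1}$. It requires the Milnor number, the Tjurina number, the geometric genus and resolution data, and it rests on the mixed Hodge theory of the Milnor fibre. More recently, Shen [Sh, §6] used results on Du Bois invariants to obtain further counterexamples.

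**What is new.** The contribution of this note is a direct proof of (a) and (b), for every $F$ and every $a\neq0$. We write down cocycles spanning both groups, and for (b) we exhibit them as coboundaries. The proof uses no deformation, cotangent complex, duality or Hodge theory, and no previously computed invariant of the singularity.

Two ingredients are borrowed. The finite cover in §3 appears in [CHWW2, Proposition 4.3], where it is used to check the hypotheses of the deformation theorem. Working with forms that vanish on the exceptional divisor is standard; see [DB] and [St, §1]. No result of [CHWW2] is used.

## 2. General facts

We need three standard properties of cdh cohomology for separated schemes of finite type over $F$.

**(S)** If $V$ is smooth, then $H^q_{\rm Zar}(V,\Omega^p)\cong H^q_{\rm cdh}(V,\Omega^p)$ [CHW, Corollary 2.5].

**(B)** Let $Y\to V$ be proper and an isomorphism outside a closed subscheme $Z\subset V$, and let $E$ be the preimage of $Z$. Then $R\Gamma_{\rm cdh}(-,\Omega^p)$ takes the square formed by $E,Y,Z,V$ to a homotopy cartesian square. This is the Mayer–Vietoris property [SV, Lemma 12.1].

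**(Q)** If a finite group $G$ acts on an affine $F$-scheme $V$, then $H^q_{\rm cdh}(V/G,\Omega^p)\cong H^q_{\rm cdh}(V,\Omega^p)^G$.

Property (Q) goes back to Du Bois [DB, 5.12]; we recall why it holds in this form. Properties (S) and (B) also hold in the h-topology [HJ, §6]. By resolution of singularities and induction on dimension, we may therefore replace cdh by h. The maps $V\to V/G$ and $G\times V\to V\times_{V/G}V$ are finite and surjective, hence h-covers. So the free sheaf $\mathbb Q_h(V/G)$ is the sheaf of coinvariants $\mathbb Q_h(V)_G$, which is the direct summand of $\mathbb Q_h(V)$ cut out by averaging. Applying $\operatorname{Ext}^q(-,\Omega^p_h)$ gives (Q).

To deduce (c) from (a) and (b), we use the same general formulas as the original proof. Here $NK_n(A)=\ker\big(K_n(A[t])\xrightarrow{t=0}K_n(A)\big)$ and $N^2K_n=N(NK_n)$.

**(K)** [CHWW1, Theorems 0.1 and 0.7] If $A$ is a two-dimensional normal domain of finite type over an algebraic extension of $\mathbb Q$, then
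$$NK_0(A)\cong H^1_{\rm cdh}(A,\Omega^1)\otimes_{\mathbb Q}t\mathbb Q[t],\qquad NK_{-1}(A)\cong H^1_{\rm cdh}(A,\mathcal O)\otimes_{\mathbb Q}t\mathbb Q[t],$$
$$N^2K_0(A)\cong \big(NK_0(A)\otimes_{\mathbb Q}t\mathbb Q[t]\big)\oplus\big(NK_{-1}(A)\otimes_{\mathbb Q}\Omega^1_{\mathbb Q[t]}\big).$$

## 3. A Čech complex of monomials

A *monomial $0$-form* is an expression $m=x^iy^jz^k$ with $i,k\in\mathbb Z$ and $j\ge0$. A *monomial $1$-form* is an expression $m\,dx$, $m\,dy$ or $m\,dz$. We assign weights to these expressions additively, with
$$\operatorname{wt}x=\operatorname{wt}dx=3,\qquad \operatorname{wt}y=\operatorname{wt}dy=10,\qquad \operatorname{wt}z=\operatorname{wt}dz=15 .$$
The first three terms of $f$ have weight $30$, and the last has weight $31$.

For $p=0,1$, define three $F$-subspaces of $\Omega^p_{R[1/xz]}$:

- $M^p$ is spanned by the monomial $p$-forms of positive weight;
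- $M^p_x$ is spanned by those of positive weight with $k\ge0$, so that only $x$ may occur in the denominator;
- $M^p_z$ is spanned by those of positive weight with $i\ge0$, so that only $z$ may occur in the denominator.

**Lemma.** *For $p=0,1$, we have $H^1_{\rm cdh}(R,\Omega^p)\cong M^p/(M^p_x+M^p_z)$.*

*Proof.* **Step 1: a cover resolved by one blow-up.** Let $L=F(\mu_{30})$. Substitute $x=u^3$, $y=v^{10}$, $z=w^{15}$, and put
$$S=L[u,v,w]/(g),\qquad g=u^{30}+v^{30}+w^{30}+au^{21}v^{10}.$$
The group $G=(\mu_3\times\mu_{10}\times\mu_{15})\rtimes\operatorname{Gal}(L/F)$ acts on $S$ by scaling the variables and conjugating the coefficients, and $S^G=R$. Differentials over $L$ and over $F$ agree.

We have
$$g_w=30w^{29},\qquad ug_u+vg_v+wg_w-30g=au^{21}v^{10}.$$
So a singular point of $\operatorname{Spec}S$ satisfies $w=uv=0$, and then $g=0$ forces it to be the origin.

Let $Y$ be the blow-up of $\operatorname{Spec}S$ at the origin. Its exceptional Cartier divisor $E$ is the smooth projective curve $u^{30}+v^{30}+w^{30}=0$, so $Y$ is smooth. Let $\mathcal K^p$ be the kernel of the surjection $\Omega^p_Y\to\Omega^p_E$. Properties (S) and (B) give a natural exact sequence
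$$H^0_{\rm cdh}(S,\Omega^p)\to\Omega^p_L\to H^1(Y,\mathcal K^p)\to H^1_{\rm cdh}(S,\Omega^p)\to0 .$$
The first map is onto because $L\subset S$. Hence (Q) gives
$$H^1_{\rm cdh}(R,\Omega^p)\cong H^1(Y,\mathcal K^p)^G.$$

**Step 2: two charts.** On both $\operatorname{Spec}S$ and $E$, the equations $u=w=0$ force $v=0$. So $Y$ is covered by the two $G$-stable affine charts
$$U_u=\operatorname{Spec}S[v/u,w/u],\qquad U_w=\operatorname{Spec}S[u/w,v/w].$$
Write $U_{uw}$ for their intersection. For $h\in\{u,w,uw\}$, the ring $A=\mathcal O(U_h)$ is spanned over $L$ by the monomials of $L[u,v,w,1/h]$ of degree $\ge0$.

On $U_u$ and $U_{uw}$, the ideal of $E$ is $uA$. So the sections of $\mathcal K^0$ and $\mathcal K^1$ there are $uA$ and $A\,du+u\,\Omega^1_A$. The module $\Omega^1_A$ is generated by $du$, $d(v/u)$ and $d(w/u)$, and
$$u\,d(v/u)=dv-(v/u)\,du,\qquad u\,d(w/u)=dw-(w/u)\,du .$$
The same argument applies on $U_w$, with $u$ and $w$ exchanged. In all three cases,
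$$\mathcal K^0(U_h)=Au+Av+Aw,\qquad \mathcal K^1(U_h)=A\,du+A\,dv+A\,dw .$$

Give $du,dv,dw$ degree $1$. We have shown that $\mathcal K^p(U_h)$ is the $L$-span of the monomial $p$-forms in $u,v,w$ that have positive degree and whose denominator divides a power of $h$. Since $\Omega^p_Y$ is locally free, these three spaces embed in $\Omega^p_{S[1/uw]}$. The Čech complex of the cover gives
$$H^1(Y,\mathcal K^p)=\mathcal K^p(U_{uw})\big/\big(\mathcal K^p(U_u)+\mathcal K^p(U_w)\big).$$

**Step 3: invariants.** Each monomial form $\omega$ in $u,v,w$ transforms by a character of $\mu_3\times\mu_{10}\times\mu_{15}$. Averaging over $G$ kills $L\omega$ if this character is nontrivial, and otherwise maps $L\omega$ onto $F\omega$. The formulas
$$x^i\,dx=3u^{3i+2}du,\qquad y^j\,dy=10v^{10j+9}dv,\qquad z^k\,dz=15w^{15k+14}dw$$
show that the monomial forms with trivial character are, up to nonzero rational factors, exactly the monomial forms in $x,y,z$. Degree corresponds to weight. The exponent of $u$ (respectively $w$) is negative exactly when that of $x$ (respectively $z$) is.

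The pullback $\Omega^p_{R[1/xz]}\to\Omega^p_{S[1/uw]}$ is injective. This is clear for $p=0$. For $p=1$, the two modules are free on $dx,dy$ and on $du,dv$, and $u,v$ are nonzerodivisors.

Thus the $G$-invariants of $\mathcal K^p(U_{uw})$, $\mathcal K^p(U_u)$ and $\mathcal K^p(U_w)$ are $M^p$, $M^p_x$ and $M^p_z$. Taking $G$-invariants is exact, so the lemma follows. ∎

## 4. Proof of the theorem

The equations $f=0$ and $df=0$ read
$$y^3=-z^2-x^{10}-ax^7y, \tag{1}$$
$$-2\,dz=\frac{(10x^9+7ax^6y)\,dx+(3y^2+ax^7)\,dy}{z}. \tag{2}$$
Replacing a left side by the corresponding right side never lowers the weight of a term.

The monomials $x^iy^jz^k$ with $i,k<0$, $0\le j\le2$ and weight greater than $-10$ are the following five:
$$\begin{array}{c|ccccc}
m&\dfrac{y^2}{xz}&\dfrac{y^2}{x^2z}&\dfrac{y^2}{x^3z}&\dfrac{y^2}{x^4z}&\dfrac{y}{xz}\\[8pt] \hline
\operatorname{wt}m&2&-1&-4&-7&-8
\end{array}$$

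### Proof of (a)

Substituting (1) lowers the exponent of $y$, and does not lower the exponent of $x$ or $z$. So each of $M^0$, $M^0_x$, $M^0_z$ is spanned by those of its defining monomials that have $j\le2$. Monomials with $j\le 2$ are linearly independent in $R[1/xz]$, because $f$ is monic of degree $3$ in $y$.

Hence $M^0/(M^0_x+M^0_z)$ has a basis consisting of the monomials of positive weight with $i,k<0$ and $j\le2$. By the table, the only one is $y^2/(xz)$. The lemma gives (a). ∎

### Proof of (b)

Put $B=M^1_x+M^1_z$. By the lemma, we must show that $M^1=B$.

Using (2) and then (1), we see that $M^1$ is spanned by the forms $m\,dx$ and $m\,dy$ of positive weight with $j\le2$. Such a form lies in $B$ if $i\ge0$ or $k\ge0$. By the table, the remaining forms are $\alpha,\ x\alpha,\ \beta,\ \gamma,\ x\gamma,\ x^2\gamma,\ x^3\gamma$, where
$$\alpha=\frac{y^2\,dx}{x^2z},\qquad \beta=\frac{y\,dy}{xz},\qquad \gamma=\frac{y^2\,dy}{x^4z}.$$
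Since $xB\subset B$, it suffices to show that $\alpha,\beta,\gamma\in B$.

Let $\eta=3z\,dy-2y\,dz$, whose terms have weight $25$. Multiply (2) by $y$ and add $3z\,dy=-3(y^3+x^{10}+ax^7y)\,dy/z$. This gives
$$\eta=\frac{x^9}{z}\,(10y\,dx-3x\,dy)+\frac{ax^6y}{z}\,(7y\,dx-2x\,dy). \tag{3}$$

Now multiply (2) by $x^{-4}$, multiply (3) by $x^{-8}$, and multiply (3) by $yx^{-11}$, using (1) once in the last product. We obtain three identities:
$$\begin{aligned}
3\gamma&=-\frac{2\,dz}{x^4}-\frac{(10x^5+7ax^2y)\,dx+ax^3\,dy}{z},\\[6pt]
a(7\alpha-2\beta)&=\frac{\eta}{x^8}-\frac{10xy\,dx-3x^2\,dy}{z},\\[6pt]
10\alpha-3\beta-2a\gamma&=\frac{y\eta}{x^{11}}+\frac{7az\,dx}{x^5}+\frac{7a(x^5+ax^2y)\,dx}{z}.
\end{aligned}$$
The terms in these three lines have weight at least $3$, $1$ and $2$, respectively. Every term on the right has only $x$ or only $z$ in its denominator. So all three right sides lie in $B$.

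As $a\ne0$, it follows that $B$ contains $\gamma$, $7\alpha-2\beta$ and $10\alpha-3\beta$. Since
$$\det\begin{pmatrix}7&-2\\10&-3\end{pmatrix}=-1,$$
it also contains $\alpha$ and $\beta$. ∎

### Proof of (c)

The polynomial $f$ is irreducible, because $-(y^3+x^{10}+ax^7y)$ has odd degree in $y$ and so is not a square. The identities
$$f_z=2z,\qquad 3xf_x+10yf_y+15zf_z-30f=ax^7y$$
show that the origin is the only singular point. By Serre's criterion, $R$ is a two-dimensional normal domain.

Now (K), (a) and (b) give $NK_0(R)=0$ and $NK_{-1}(R)\cong sF[s]$. Since $d\colon t\mathbb Q[t]\to\Omega^1_{\mathbb Q[t]}$ is bijective, (K) also gives
$$N^2K_0(R)\cong sF[s]\otimes_{\mathbb Q}t\mathbb Q[t]=stF[s,t].$$
Part (c) follows from the canonical splittings
$$K_0(R[t])=K_0(R)\oplus NK_0(R),\qquad K_0(R[t_1,t_2])=K_0(R)\oplus NK_0(R)^{\oplus2}\oplus N^2K_0(R).\qquad ∎$$

**Remark.** The rows $(7,-2)$ and $(10,-3)$ of the determinant are the exponent vectors of $x^7y/y^3$ and $x^{10}/y^3$. Their independence says exactly that no nonzero choice of weights for $x,y,z$ makes $f$ homogeneous. This is how the term $ax^7y$ forces $H^1_{\rm cdh}(R,\Omega^1)$ to vanish while leaving the count in (a) unchanged.
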